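# Liouville integrability of frieze maps, and linear recurrences for affine ⊠ finite T-systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pallister proved that the reduced frieze map is Liouville integrable for the quivers $\tilde D_N$ with $N$ odd and $\tilde E_6,\tilde E_7,\tilde E_8$. We prove this for every affine Cartan matrix, with explicit integrals. We also prove a converse: in every indefinite type, no iterate of the reduced map has a nonconstant rational first integral. Finally, we extend the existence of constant-coefficient linear recurrences from affine quivers to all affine ⊠ finite T-systems, proving a conjecture of Galashin and Pylyavskyy.

## 1. Introduction

### Setting

Let $A=2I-N$ be an indecomposable symmetrizable generalized Cartan matrix of size $n\ge2$, with $N=(n_{ij})$. Fix a positive diagonal matrix $D=\operatorname{diag}(d_i)$ with $DN$ symmetric. The *frieze recurrence* is

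$$x_i(t+1)x_i(t)=1+M_i(t),\qquad M_i(t)=\prod_{j<i}x_j(t+1)^{n_{ij}}\prod_{j>i}x_j(t)^{n_{ij}}.\tag{1}$$

For symmetric $N$, this is the frieze of an arbitrary connected acyclic quiver, with $n_{ij}$ arrows $i\to j$ for $i>j$. Put $x_i=x_i(0)$ and $K=\mathbb C(x_1,\dots,x_n)$. Let $\varphi$ be the automorphism $x_i(t)\mapsto x_i(t+1)$ of $K$. An element is a *first integral* if $\varphi$ fixes it, and *periodic* if some positive power of $\varphi$ does.

Write $N=N_-+N_+$ as a sum of strictly lower and upper triangular matrices. Put $B=N_+-N_-$ and $2m=\operatorname{rank}B$. Exponents of monomials are row vectors. Let $\Lambda$ be any lattice between $\mathbb Z^nB$ and its saturation in $\mathbb Z^n$. The field $\hat K=\mathbb C(x^a:a\in\Lambda)$ has the nondegenerate Poisson bracket

$$\{x^{\alpha B},x^{\beta B}\}=(\alpha BD^{-1}\beta^T)\,x^{(\alpha+\beta)B}.\tag{2}$$

The restriction $\hat\varphi=\varphi|_{\hat K}$ is the *reduced map* of [FH, Pa]. It is *Liouville integrable* if $\hat K$ contains $m$ algebraically independent, Poisson-commuting first integrals. In finite type $\varphi$ has finite order [FZ], and we do not consider that case.

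### Previous results

*Integrability.* Fordy [Fo] and Fordy–Hone [FH] studied type $\tilde A$, proving in particular that $\tilde A_{1,2k-1}$ is Liouville integrable. Pallister [Pa] proved Liouville integrability case by case for $\tilde D_N$ with $N$ odd, for $\tilde D_6$, and for $\tilde E_{6,7,8}$. He left general even $N$ open. Kaufman [Ka] showed that affine ADE cluster ensembles of rank $n$ have exactly $n-1$ independent invariants of the Dehn twist.

*Non-integrability.* For indefinite type with $n=2$, Chen and Li [CL] excluded Laurent polynomial invariants. Grigorev, Kalidindi, Quintero Santander and Roeder [GKQR] excluded rational ones.

*Linear recurrences.* These hold for affine quivers [ARS, KS, Pa] and for T-systems of type $\tilde A\otimes A$ [Py, GP2]. For Q-systems see [DK, Le]. Galashin and Pylyavskyy [GP2] proved that a bipartite T-system satisfying linear recurrences must be finite ⊠ finite or affine ⊠ finite, and conjectured the converse. The finite ⊠ finite systems are periodic [GP1].

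### New results

In affine type, Section 3 attaches to each tube of regular modules (each folded tube, if $A$ is not symmetric) a *cycle* of Laurent polynomials $J_t$, $t\in\mathbb Z/r$, with $\varphi J_t=J_{t+1}$. Put

$$p_t=\frac1{J_tJ_{t+1}},\qquad I_k=\sum_{S}\prod_{t\in S}p_t\quad(0\le k\le\lfloor r/2\rfloor),$$

where $S$ runs over the $k$-subsets of $\mathbb Z/r$ with no two adjacent elements. Let $\mathcal K$ be the single Laurent polynomial attached to a homogeneous tube.

**Theorem A.** *For every affine $A$, twisted or untwisted, $\hat\varphi$ is Liouville integrable. The function $\mathcal K^2$ and the functions $I_k$ with $1\le k\le\lfloor(r-1)/2\rfloor$, taken over all cycles, are exactly $m$ independent commuting first integrals. The field of all first integrals of $\hat\varphi$ has transcendence degree $2m-1$.*

For $\tilde D_N$ with $N$ even, the exceptional tubes have ranks $N-2,2,2$. The integrals are then $\mathcal K^2,I_1,\dots,I_{(N-4)/2}$, which settles Pallister's open case.

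Call $x_i(s)$ and $x_j(t)$ *twins* if $M_i(s)$ and $M_j(t)$ are the same monomial in the symbols $x_l(\cdot)$. This forces rows $i$ and $j$ of $N$ to agree. By (1), $\varphi$ inverts the ratio of two twins.

**Theorem B.** *For every indefinite $A$, the field of periodic elements of $K$ is generated over $\mathbb C$ by the ratios of twins, and every periodic element of $\hat K$ is constant.*

Thus, in infinite type, $\hat\varphi$ is Liouville integrable with rational integrals if and only if $A$ is affine.

An *affine ⊠ finite pair* consists of nonnegative integer $n\times n$ matrices $\Gamma,\Delta$ such that:

- they commute, have disjoint supports, and have a common symmetrizer;
- the graph of $\Gamma+\Delta$ is connected and bipartite, with colouring $\epsilon_i\in\{0,1\}$;
- all components of $2I-\Gamma$ are affine, and all components of $2I-\Delta$ are of finite type.

Its T-system, defined for $T_i(t)$ with $t\equiv\epsilon_i\pmod 2$, is

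$$T_i(t+1)T_i(t-1)=\prod_jT_j(t)^{\Gamma_{ij}}+\prod_jT_j(t)^{\Delta_{ij}},\qquad T_i(\epsilon_i)=x_i.\tag{3}$$

**Theorem C.** *For every affine ⊠ finite pair and every $i$, there are first integrals $C_0\ne0,\dots,C_{d-1},C_d=1$ of (3) in $\mathbb Q(x)$ such that $\sum_{j=0}^dC_jT_i(t+2j)=0$ for all $t\equiv\epsilon_i \pmod 2$.*

The case $\Delta=0$ contains the $\tilde D$ and $\tilde E$ friezes of [Pa]. The case of symmetric $\Gamma,\Delta$ is the conjecture of [GP2]. The proof does not give $d$ or the $C_j$ explicitly.

## 2. Preliminaries

Put $V=I-N_-$, $U=I-N_+$ and $c=-V^{-1}U\in GL_n(\mathbb Z)$. Then $A=U+V$ and $B=V-U$. With $\hat y_i=x^{e_iB}$, equation (1) gives

$$M_i(0)=\hat y_i\prod_{j<i}(1+M_j(0))^{n_{ij}},\qquad \varphi(x^a)=x^{-a}\prod_i(1+M_i(0))^{a_i}.$$

These formulas and their time reversals show that $\varphi\hat K=\hat K$. They also show that $\hat K$ is a finite extension of $\mathbb C(\hat y)=\mathbb C(M_i(t):i,t)$.

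Up to sign, (2) is inverse to the form induced by $\omega=\sum_{i<j}d_in_{ij}\,d\log x_i\wedge d\log x_j$. The terms of $\omega$ containing $x_1$ sum to

$$d_1\,d\log x_1\wedge d\log M_1(0)=d_1\,d\log M_1(0)\wedge d\log x_1(1).$$

Repeating this for $x_2,\dots,x_n$ shows that $\varphi$ preserves $\omega$. So $\hat\varphi$ is Poisson.

For a column vector $w\in\mathbb R^n$, give $x^a$ the degree $aw$. Let $\deg_w$ and $\operatorname{in}_w$ denote the top degree and the top-degree part, extended to quotients in $K^\times$. Let $\gamma$ be the monomial automorphism $x^a\mapsto x^{ac}$. Call $w$ *$k$-admissible* if $c^tw+c^{t+1}w$ has positive entries for $0\le t<k$.

**Lemma 1.** *If $w$ is $k$-admissible, then $\operatorname{in}_wx_i(t)=x^{e_ic^t}$ for $0\le t\le k$. For all $F\in K^\times$,*
$$\operatorname{in}_w\varphi^kF=\gamma^k\operatorname{in}_{c^kw}F,\qquad \deg_w\varphi^kF=\deg_{c^kw}F.$$

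*Proof.* We have $N_-c+N_+=c+I$. By induction along the recurrence, $\operatorname{in}_wM_i(t)=x^{e_i(c+I)c^t}$. This has positive degree, so it dominates the $1$ in (1), which completes the induction step. The monomials $x^{e_ic^k}$ are algebraically independent, and the two formulas follow. ∎

## 3. Proof of Theorem A

Let $\delta$ be the primitive positive integer column vector with $A\delta=0$. Then $c\delta=\delta$, so $\delta$ is $k$-admissible for all $k$. In this section $\operatorname{in}=\operatorname{in}_\delta$, and $[\,\cdot\,]$ is $1$ or $0$ according as the enclosed statement is true or false.

### 3.1. The cycles

**Proposition 2.** *There is a finite family of cycles $(J_t,\beta_t)_{t\in\mathbb Z/r}$, including one of length $1$, with $\beta_t\in\mathbb Z^n$ and $J_t\in x^{-\beta_tU}\mathbb C[\hat y^{\pm1}]$, such that:*

1. *$\varphi J_t=J_{t+1}$, $\ \beta_{t+1}V=-\beta_tU$, and $\operatorname{in}J_t=x^{-\beta_tU}+x^{-\beta_tV}$.*
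2. *The $\beta_t$ of all cycles together span $\{\beta:\beta V\delta=0\}$. On each cycle they sum to a positive multiple of $\delta^TD$.*
3. *Different cycles are orthogonal for the form $BD^{-1}$. On each cycle, for some $\kappa>0$,*
$$\beta_sBD^{-1}\beta_t^T=\kappa\,([t=s+1]-[t=s-1]).$$

*Proof.* First let $A$ be symmetric and $D=I$. The Euler form of the quiver is $\langle\alpha,\beta\rangle=\alpha V\beta^T$. We use the following standard facts about simple regular modules $E,E'$ [CB, §§7–9].

- The Auslander–Reiten translate $\tau$ permutes them in finite orbits, and $\langle\tau^{-1}E,\cdot\rangle=-\langle\cdot,E\rangle$.
- The dimension vectors in each orbit sum to $\delta^T$. Orbits of size $1$ exist, and the orbit sizes satisfy $\sum(r-1)=n-2$.
- $\langle E,E'\rangle=[E=E']-[\tau E=E']$.
- $\langle E,\delta^T\rangle=0$. A proper nonzero submodule is preprojective, so its dimension vector $e$ has $\langle e,\delta^T\rangle>0$.

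For $\beta=\dim E$, take the Caldero–Chapoton character [CC]

$$X_E=\sum_e\chi(\mathrm{Gr}_eE)\,x^{-eV-(\beta-e)U}=x^{-\beta}\sum_e\chi(\mathrm{Gr}_eE)\prod_{i\to j}x_j^{e_i}x_i^{\beta_j-e_j}.$$

The term indexed by $e$ has degree $-2\langle e,\delta^T\rangle$. Hence $\operatorname{in}X_E=x^{-\beta U}+x^{-\beta V}$.

We recall why $\varphi X_{\tau E}=X_E$. At a sink $k$, the map $\phi:\bigoplus_{j\to k}E_j\to E_k$ is onto, and the reflection functor replaces $E_k$ by $\ker\phi$. Put $M=\prod_{j\to k}x_j$ and $x_k'=(1+M)/x_k$. Fix the subspaces of a submodule at all vertices other than $k$. They determine a subspace of the source of $\phi$, say of dimension $a$, whose image has dimension $b$. Summing over the remaining subspace at $k$ gives, before and after reflection, the factors

$$x_k^{a-\beta_k}(1+M)^{\beta_k-b}\qquad\text{and}\qquad (x'_k)^{\beta_k-a}(1+M)^{a-b}.$$

These are equal, so integration against the Euler characteristic shows that reflection preserves $X_E$. The composite of the reflections at $1,\dots,n$ is $\tau$, up to signs on arrows that do not affect submodules. Thus $X_E=\varphi X_{\tau E}$.

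Take $J_t=X_{\tau^{-t}E}$ and $\beta_t=\dim\tau^{-t}E$, for each orbit of size greater than $1$ and for one orbit of size $1$. Only the spanning claim remains. Omit one module from each orbit. The remaining $n-2$ vectors have a unitriangular Gram matrix for the Euler form and are orthogonal to $\delta^T$. Together with $\delta^T$ they form a basis of the hyperplane.

Now let $A$ be any affine matrix. It is a folding of a symmetric affine matrix $\tilde A$ [Lu, §14.1]. That is, there is a group $G$ of diagram automorphisms of $\tilde A$, with no edge inside an orbit, such that $n_{ij}$ counts the edges from one vertex of orbit $i$ to orbit $j$. Order the vertices orbit by orbit, and let $\Phi$ be the vertex–orbit incidence matrix. Then $\tilde N_\pm\Phi=\Phi N_\pm$ and $\tilde\delta=\Phi\delta$, and we may take $D=\Phi^T\Phi$.

Identifying the variables in each orbit turns the recurrence for $\tilde A$ into (1). Let $J$ be the resulting specialization of $X_E$, and put $\beta=(\dim E)\Phi$. Both depend only on the $G$-orbit of $E$, and $\tau^{-1}$ permutes these $G$-orbits in cycles. Statements 1 and 2 are inherited from $\tilde A$. Since $\Phi D^{-1}\Phi^T$ is averaging over $G$,

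$$\beta BD^{-1}\beta'^T=\frac1{|G|}\sum_{\sigma\in G}\bigl(\langle E,\sigma E'\rangle-\langle \sigma E',E\rangle\bigr).$$

This gives statement 3 with $\kappa=1/|G\cdot E|$. ∎

### 3.2. Periodic functions are determined by their initial forms

**Lemma 3.** *Every nonzero periodic element of $K$ has $\delta$-degree zero. Consequently $\operatorname{in}$ is a field embedding on the periodic elements. It preserves the bracket of periodic elements of $\hat K$.*

*Proof.* The vectors $\beta_tV$ span $\{a:a\delta=0\}$, and $\beta_tVc=\beta_{t+1}V$. So $c^h=I+\delta\eta$ for some $h\geq1$ and some integer row vector $\eta$ with $\eta\delta=0$.

The columns fixed by $c$ form $\ker A=\mathbb R\delta$. The nonzero row $\delta^TDV$ is fixed by $c$, and $\delta^TDV\delta=\frac12\delta^TDA\delta=0$. So $c$ is not semisimple, and $\eta\ne0$.

Suppose $\varphi^kF=F\ne0$ and $\deg_\delta F=d$. Lemma 1 gives
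$$\operatorname{in}F=\gamma^{hk}\operatorname{in}F=x^{kd\eta}\operatorname{in}F,$$
so $d=0$.

Hence on periodic elements $\operatorname{in}$ is the residue map of the valuation ring $\{\deg_\delta\le0\}$. This ring homomorphism commutes with the derivations $x_i\partial/\partial x_i$. The bracket has constant coefficients in these derivations, so it is preserved. ∎

By Proposition 2(1), each $p_t$ lies in $\hat K$. From now on we identify periodic functions with their initial forms. With $Y_t=x^{\beta_tB}$ and $s_t=Y_t/(1+Y_t)$, we get

$$p_t=s_t(1-s_{t+1}).\tag{4}$$

Put $\Pi=\prod_tp_t$ and $g=\lfloor(r-1)/2\rfloor$.

### 3.3. Two lemmas about one cycle

Formula (4) is the Miura map for the Faddeev–Takhtajan–Volkov bracket of the Volterra lattice [FT]. The next lemma is therefore classical. We include a proof by the Lenard–Magri argument [Ma].

**Lemma 4.** *Let $r\ge3$, let $\{Y_s,Y_t\}=([t=s+1]-[t=s-1])Y_sY_t$, and define $p_t$ by (4). Then the $I_k$ commute.*

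*Proof.* It suffices to treat independent variables $Y_t$. For a function $H$ of the $p_t$, put $h_t=p_t\,\partial H/\partial p_t$ and $\bar h_t=h_{t-1}+h_t$. Then $Y_t\,\partial H/\partial Y_t=h_t-s_t\bar h_t$. Expanding gives $\{\,,\}=\{\,,\}_2-\{\,,\}_3$, where

$$\{H,H'\}_2=\sum_t(h_th'_{t+1}-h_{t+1}h'_t),\qquad \{H,H'\}_3=\sum_tp_t(\bar h_t\bar h'_{t+1}-\bar h_{t+1}\bar h'_t).$$

Take $H=H(z)=\Pi^{-1/2}\sum_k(-z)^kI_k$. This is $\Pi^{-1/2}$ times the weighted count of matchings of an $r$-cycle whose edge $\{t,t+1\}$ has weight $-zp_t$. Let $H_S$ be the part of $H$ coming from matchings that leave the vertices in $S$ uncovered. Then
$$h_t=-zp_tH_{t,t+1}-H/2,\qquad \bar h_t=-H_t,$$
$$H_t=H_{t,t+1}-zp_{t+1}H_{t,t+1,t+2},\qquad H_{t+2}=H_{t+1,t+2}-zp_tH_{t,t+1,t+2}.$$

Therefore $z(p_t\bar h_t-p_{t+1}\bar h_{t+2})=h_t-h_{t+1}$. Multiplying by $\bar h'_{t+1}$ and summing over $t$ gives $z\{H(z),H'\}_3=\{H(z),H'\}_2$ for every $H'$.

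Take $H'=H(z')$ and exchange the roles of $z$ and $z'$. Both brackets of $H(z)$ with $H(z')$ must vanish. So the functions $\Pi^{-1/2}I_k$ commute. Since $I_0=1$, the $I_k$ commute too. ∎

**Lemma 5.** *Let $\ell=\lfloor r/2\rfloor$. Every fibre of the polynomial map $(\Pi,I_1,\dots,I_\ell):\mathbb C^r\to\mathbb C^{\ell+1}$ has dimension at most $g$.*

*Proof.* By homogeneity and upper semicontinuity of fibre dimension, it suffices to treat the zero fibre. By cyclic symmetry, it suffices to treat its part in the hyperplane $p_0=0$.

Consider the $\ell$-dimensional coordinate subspace with coordinates $p_1,p_3,\dots,p_{2\ell-1}$. There the $I_k$ are the elementary symmetric functions, so the zero fibre meets this subspace only at $0$. Since the zero fibre is a cone, its dimension is at most $r-1-\ell=g$. ∎

### 3.4. Completion of the proof

*Commutation.* The listed functions are first integrals. They lie in $\hat K$, since $\mathcal K^2=1/p_0$ for the homogeneous cycle. By Proposition 2(3), the $Y_t$ from different cycles commute, as do those in a cycle of length at most $2$. Lemmas 3 and 4 now show that all the listed functions commute.

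*Number.* We have $B\delta=2V\delta\ne0$. So the vectors $\beta_tB$ span the hyperplane $a\delta=0$ in the $2m$-dimensional symplectic space $\Lambda\otimes\mathbb Q$. Their Gram matrix therefore has rank $2m-2$. By Proposition 2(3) it is block diagonal, with circulant blocks of rank $2g$. Hence

$$\sum_{\text{cycles}}g=m-1,\tag{5}$$

and the list has exactly $m$ members.

*Independence.* Let $\mathcal H$, $\mathcal P$ and $\mathcal Y$ be the fields generated by the list, by all the $p_t$, and by all the $Y_t$, respectively. The previous paragraph gives $\operatorname{trdeg}\mathcal Y=2m-1$.

On each cycle, $Y=\prod_tY_t$ is a monomial whose exponent is a positive multiple of $\delta^TDB=2\delta^TDV\ne0$. For the homogeneous cycle, $\mathcal K^2=Y+2+Y^{-1}$. So for every cycle, $Y$ is nonconstant and algebraic over $\mathcal H$.

By (4), $s_{t+1}=1-p_t/s_t$. So each $s_t$ is a fixed point of a Möbius transformation defined over $\mathcal P$. Its multiplier is $\prod_t p_t/s_t^2=1/Y\ne1$, so the transformation is not the identity. Thus $\mathcal Y$ is algebraic over $\mathcal P$, and $\operatorname{trdeg}\mathcal P=2m-1$.

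Next we claim that

$$\sum_k(-1)^kI_k=\prod_ts_t+\prod_t(1-s_t)=\sqrt\Pi\,(Y^{1/2}+Y^{-1/2})\tag{6}$$

for suitable square roots. This is a form of the equality of growth coefficients across tubes [BFPTY, PS]. It is trivial for $r=1$. For $r\ge2$, toss independent coins showing heads with probabilities $s_t$. The event "heads at $t$, tails at $t+1$" has probability $p_t$. Adjacent events are incompatible, and pairwise nonadjacent events are independent. None occurs exactly when all coins agree. Inclusion–exclusion gives (6).

For even $r$ we have $I_{r/2}=2/\prod_tJ_t=\pm2\sqrt\Pi$. So in all cases (6) reads
$$\sum_{k\le g}(-1)^kI_k=\sqrt\Pi\,(Y^{1/2}+Y^{-1/2}+e),\qquad e\in\{0,\pm2\}.$$
The last factor is nonzero. Hence $\Pi$ and all the $I_k$ are algebraic over $\mathcal H$. Lemma 5 and (5) now give $\operatorname{trdeg}(\mathcal P/\mathcal H)\le m-1$. So $\operatorname{trdeg}\mathcal H\ge m$, and the $m$ listed functions are independent.

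*All first integrals.* The map $\varphi$ has finite order on $\mathcal P$, which gives $2m-1$ independent first integrals. There are no more, because Lemma 3 embeds the first integrals in $\mathbb C(x^a:a\in\Lambda,\ a\delta=0)$. ∎

## 4. Proof of Theorem B

Let $A$ be indefinite. Positive eigenvectors of $c$ are known to exist (see [Ri]). We need an additional monotonicity property.

**Lemma 6.** *There are $\lambda>1$ and positive column vectors $u,v$ with $cu=\lambda u$ and $cv=\lambda^{-1}v$. The numbers $\theta_i$ defined by $u_i/v_i=\lambda^{2\theta_i}$ satisfy*
$$\theta_i<\theta_j<\theta_i+1\qquad\text{whenever } i<j \text{ and } n_{ij}>0.$$

*Proof.* After conjugating by $D^{1/2}$, we may assume that $N$ is real symmetric with all nonzero entries at least $1$.

Put $N(p)=pN_-+(1-p)N_+$. Its spectral radius exceeds $1$ at $p=\frac12$, because $A$ is indefinite, and is $0$ at $p=1$. Choose $p\in(\frac12,1)$ where it equals $1$. Let $u$ and $v$ be Perron vectors of $N(p)$ and $N(p)^T=N(1-p)$. These satisfy the eigenvector equations for $c$ with $\lambda=p/(1-p)$.

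Suppose first that the edge $ij$ is a bridge of the underlying simple graph. The matrix $(v_aN(p)_{ab}u_b)$ has $a$-th row sum and $a$-th column sum both equal to $u_av_a$. Summing over one side of the bridge gives $(1-p)v_iu_j=p\,v_ju_i$. Thus $\theta_j=\theta_i+\frac12$.

Otherwise the edge lies on a simple cycle of length $L\ge3$. Form the repetition quiver, with arrows $(a,t)\to(b,t)\to(a,t+1)$ for adjacent $a<b$. Traverse the cycle in either direction, and lift this to a two-sided infinite directed path $(X_l)$. One turn increases $t$ by some $q\ge1$.

Let $f(a,t)=\mu^tw_a$, where $(\mu,w)$ is $(\lambda,u)$ or $(\lambda^{-1},v)$. Keeping only two neighbours in the eigenvector equation gives
$$(1+\mu^{-1})f(X_l)\ge f(X_{l-1})+\mu^{-1}f(X_{l+1}).$$
So the increments $\rho_l=f(X_l)-f(X_{l-1})$ satisfy $\rho_l\ge\mu^{-1}\rho_{l+1}$ and $\rho_{l+L}=\mu^q\rho_l$. If one increment is $\le0$, then all are. If one is $\ge0$, then all are.

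Their sum over one turn has the sign of $\mu-1$, so each increment has that strict sign. Hence $\lambda^tu_a/(\lambda^{-t}v_a)=\lambda^{2(t+\theta_a)}$ strictly increases along the path. The two directions of traversal give the two inequalities. ∎

### Normalization

Give $x_i(t)$ the *height* $t+\theta_i$. By Lemma 6, for each neighbour $j$ of $i$, the factor $x_j(\cdot)$ in $M_i(t)$ is the unique one whose height lies between those of $x_i(t)$ and $x_i(t+1)$.

Take as new initial variables those with height in a window $[s,s+1)$, and number them by increasing height. The recurrence again has the form (1), with $N$ permuted. The field $K$, the map $\varphi$, and the field generated by all $M_i(t)$ are unchanged. The new $u,v$ are the values of $\lambda^tu_i$ and $\lambda^{-t}v_i$ on the window. Call such a labelling *normalized*. It satisfies $\theta_1\le\dots\le\theta_n<\theta_1+1$.

**Lemma 7.** *In every normalized labelling, every nonzero periodic $F$ is $u$-homogeneous of degree $0$.*

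*Proof.* Let $\varphi^kF=F=P/Q$, with $P,Q$ coprime Laurent polynomials. The ring $\mathcal A=\mathbb C[x_i(t)^{\pm1}:0\le t\le k]$ arises from $\mathbb C[x(0)^{\pm1}]$ by successively inverting the binomials $1+M_i(t)$. It is likewise a localization of $\mathbb C[x(k)^{\pm1}]$. So it is factorial, and both $P/Q$ and $\varphi^kP/\varphi^kQ$ are reduced fractions over it. Hence $\varphi^kP=\varepsilon P$ for a unit $\varepsilon$ of $\mathcal A$.

Let $w$ be $k$-admissible. By Lemma 1 and induction along (1), every element of $\mathcal A$ is a fraction whose denominator has a monomial as its $w$-initial form. So $\operatorname{in}_w\varepsilon^{\pm1}$ are Laurent polynomials, and $\operatorname{in}_w\varepsilon$ is a monomial. Lemma 1 gives

$$\gamma^k\operatorname{in}_{c^kw}P=(\text{monomial})\cdot\operatorname{in}_wP.\tag{7}$$

Let $\Omega\subset\mathbb R^2$ be the image of the Newton polytope of $P$ under $a\mapsto(au,av)$. Each nonzero $w\in\mathbb Ru+\mathbb Rv$ attains its maximum on a face $\Omega^w$, which is a point or a segment. By (7), for $k$-admissible $w$, the map $\operatorname{diag}(\lambda^k,\lambda^{-k})$ sends $\Omega^{c^kw}$ to a translate of $\Omega^w$.

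For $w=\alpha u+\beta v$, the $i$-th entry of $c^tw+c^{t+1}w$ has the sign of $\alpha\lambda^{2(t+\theta_i)+1}+\beta$. Choose $\kappa$ with
$$\lambda^{2\theta_n-1}<\kappa<\lambda^{2\theta_1+1},$$
and put $w_0=u-\kappa v$. The entries are positive for all $t\ge0$ when $w=w_0$, for all $t<0$ when $w=-w_0$, and for all $t$ when $w=v$.

Let $w$ be a nonzero vector in the closed half-plane $\mathbb Rw_0+\mathbb R_{\ge0}v$. Then $c^{kl}w$ is $k$-admissible either for all $l\ge0$ or for all $l<0$. If $\Omega^w$ were a segment of positive length, iteration would give infinitely many different edge vectors of $\Omega$. So $\Omega^w$ is a point.

This point is locally constant in $w$, hence constant on the punctured half-plane. In particular $\Omega^{w_0}=\Omega^{-w_0}$ is a single point, which forces $\Omega$ to be a point.

So $P$ is $u$-homogeneous, and likewise $Q$. Finally, Lemma 1 gives $\deg_uF=\lambda^k\deg_uF$, so the degree is $0$. ∎

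*Proof of Theorem B.* Fix a normalized labelling and a nonzero periodic $F$. Write $\partial_i=x_i\,\partial/\partial x_i$. Lemma 7 says that $\partial=\sum_iu_i\partial_i$ kills $F$.

The vertices of $Z=\{i:\theta_i=\theta_1\}$ are pairwise nonadjacent. For $i\in Z$, $M_i=M_i(0)$ is a monomial in the $x_j$ with $j\notin Z$, of $u$-degree $\mu_i=(1+\lambda)u_i$.

Replacing $x_i$ by $x_i(1)$ for all $i\in Z$ gives the next normalized labelling. Its derivation $\partial'$ also kills $F$. It satisfies $\partial'\log x_j=u_j$ for $j\notin Z$, and $\partial'\log x_i(1)=\lambda u_i$ for $i\in Z$. By (1), $\partial'\log x_i=u_i-\mu_i/(1+M_i)$ for $i\in Z$.

Split $Z$ into twin classes $T$, and put $\partial_T=\sum_{i\in T}\partial_i$. Then

$$0=(\partial-\partial')F=\sum_{T\subset Z}\frac{\mu_T}{1+M_T}\,\partial_TF.$$

Fix a generic positive point $x$ and substitute $e^{su_j}x_j$ for each $x_j$, with $s\in\mathbb C$. The values $\partial_TF$ do not change, by homogeneity. The denominators become $1+e^{s\mu_T}M_T(x)$.

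Suppose some $\partial_TF\ne0$, and choose such a class with $\mu_T$ maximal. Its term has a pole at $s=(\pi\sqrt{-1}-\log M_T(x))/\mu_T$. Terms with smaller $\mu$ have all their poles farther from the real axis. Other terms with the same $\mu$ have poles with a different real part. So this pole cannot cancel, a contradiction.

Hence $\partial_TF=0$ for all $T\subset Z$. That is, $F$ depends on the variables of $Z$ only through ratios of twins. Passing to the next labelling inverts these ratios and keeps the other variables. Repeating the argument at each successive height shows that $F$ is a rational function of ratios of twins. This proves the first assertion.

Suppose also that $F\in\hat K$. For twins $x_i,x_j$ in a normalized labelling, rows $i$ and $j$ of $B$ agree. Since $DB$ is skew-symmetric, $\partial_i/d_i-\partial_j/d_j$ kills every $\hat y_l$. So it kills every $M_l(t)$, and hence the algebraic extension $\hat K$. These derivations and the $\partial_T$, over all twin classes, span all the $\partial_l$. All of them kill $F$, so $F$ is constant. ∎

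## 5. Proof of Theorem C

This section is independent of Sections 2–4. We adapt the Hankel determinant argument of Borel and Dwork [Dw]. The Hankel determinants of the F-polynomials will vanish at the origin to an order greater than their degree.

### 5.1. F-polynomials

For $\Theta\in\{\Gamma,\Delta\}$, define matrices $R_t(\Theta)$ by
$$R_0=-I,\qquad R_1=I,\qquad R_{t+1}=\Theta R_t-R_{t-1}.$$
Their rows are the roots produced by alternating the two bipartite products of simple reflections. We use two standard facts [FZ, §9].

- In infinite type, the rows of $R_t$ are positive roots for all $t\ge1$.
- In finite type with Coxeter number $h$, they are positive roots for $1\le t\le h$. Moreover $R_h$ is a permutation matrix and $R_{h+1}=-R_h$.

The Perron vector of $\Gamma+\Delta$ is an eigenvector of $\Delta$, since the matrices commute. So all components of $\Delta$ have the same spectral radius $2\cos(\pi/h)$, and hence the same $h$.

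The matrix $\Gamma$ is diagonalizable with eigenvalues in $[-2,2]$. So the integer transfer matrix of the recurrence

$$a(t+1)+a(t-1)=\Gamma a(t)\tag{8}$$

has eigenvalues of modulus $1$ and Jordan blocks of size at most $2$. By Kronecker's theorem these eigenvalues are roots of unity. Let $S$ be the shift in $t$. It follows that, for some $H\geq1$, the operator $(S^H-1)^2$ kills every solution of (8) with entries in any abelian group.

Write $R_t=R_t(\Gamma)$. Define $F_i(0)=F_i(1)=1$ and, for $t\geq1$,

$$F_i(t+1)F_i(t-1)=\prod_jF_j(t)^{\Gamma_{ij}}+y^{e_iR_t}\prod_jF_j(t)^{\Delta_{ij}}.\tag{9}$$

This system splits into two halves according to the parity of $t+\epsilon_i$. Each half is an F-polynomial recurrence, as follows. Take the exchange matrix with $b_{kj}=(\Gamma-\Delta)_{jk}$ and $b_{jk}=-(\Gamma-\Delta)_{kj}$, where $k$ has the colour mutated first and $j$ has the other colour. Because $\Gamma\Delta=\Delta\Gamma$, mutating all vertices of one colour negates this matrix.

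Use principal coefficients. If the coefficient at $k$ has nonnegative exponents, mutation at $k$ inverts it and multiplies the coefficient at $j$ by its $\Gamma_{jk}$-th power. So the coefficient mutated at vertex $k$ at step $t$ is $y^{e_kR_t}$, and (9) is the recurrence of [FZ, Proposition 5.1]. By [FZ, Proposition 3.6], $F_i(t)\in\mathbb Z[y_1,\dots,y_n]$. By (9), its constant term is $1$.

**Lemma 8.** *There is a constant $C$ with $\deg F_i(t)\le Ct$ for all $i$ and all $t\ge1$.*

*Proof.* Let $f(t)$ be the vector of total degrees, and put $b(t)=R_t\mathbf 1$, where $\mathbf 1$ is the all-ones vector. Since (9) is subtraction-free, top-degree terms do not cancel. So
$$f(t+1)+f(t-1)=\max\bigl(\Gamma f(t),\ b(t)+\Delta f(t)\bigr)$$
entrywise. Put $z=(\Gamma-\Delta)f-b$ and $[z]_+=\max(z,0)$. The right side equals both $\Delta f+b+[z]_+$ and $\Gamma f+[-z]_+$. Apply $\Gamma$ to the first expression and $\Delta$ to the second, and subtract. Since $b$ solves (8), we obtain

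$$z(t+1)+z(t-1)=\Gamma[z(t)]_+-\Delta[-z(t)]_+,\qquad z(0)=\mathbf 1,\quad z(1)=-\mathbf 1.$$

By induction, $z(t)=-R_t(\Delta)\mathbf 1$ for $0\le t\le h+1$. In particular $z(h)=-\mathbf 1$ and $z(h+1)=\mathbf 1$. A second induction gives $z(h+t)=R_t(\Gamma)\mathbf 1>0$ for all $t\ge1$. So $f$ satisfies (8) for $t>h$, and grows at most linearly. ∎

### 5.2. Approximate recurrences

Let $\mathcal R=\mathbb Q[[y_1,\dots,y_n]]$, with maximal ideal $\mathfrak m$ and order of vanishing $\operatorname{ord}$. For $\kappa\geq0$, define two sets of sequences $(a(t))_{t\ge1}$ in $\mathcal R$:

- $\mathcal I_\kappa$ is the ideal of sequences with $\operatorname{ord}a(t)\ge\kappa t-O(1)$;
- $\mathcal E_\kappa$ is the set of sequences with $P(S)a\in\mathcal I_\kappa$ for some monic $P\in\mathcal R[S]$.

Equivalently, $a\in\mathcal E_\kappa$ if its shifts span a finitely generated $\mathcal R$-module modulo $\mathcal I_\kappa$. As $\mathcal R$ is Noetherian, this description gives the following facts for any $\varepsilon>0$.

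(a) $\mathcal E_\kappa$ is an $\mathcal R$-algebra containing $\mathcal I_\kappa$.

(b) If $a\in\mathcal E_\kappa\cap\mathcal I_\varepsilon$ has values in $\mathfrak m$, then $\exp a$ and $\log(1+a)$ lie in $\mathcal E_\kappa$. Indeed, modulo $\mathcal I_\kappa$ they are polynomials in $a$.

(c) If $\xi\in\mathcal I_\varepsilon$ is killed by a monic polynomial and $a\in\mathcal E_\kappa$, then $\xi a\in\mathcal E_{\kappa+\varepsilon}$. Indeed, the shifts of $\xi$ span a finitely generated submodule of $\mathcal I_\varepsilon$, and $\mathcal I_\varepsilon\mathcal I_\kappa\subset\mathcal I_{\kappa+\varepsilon}$.

**Lemma 9.** *Each sequence $F_i$ lies in $\mathcal E_\kappa$ for every $\kappa$.*

*Proof.* Take a positive vector $\nu$ with $\Gamma\nu=2\nu$. Then $R_t\nu=(2t-1)\nu$. Since $R_t\ge0$, there is $\varepsilon>0$ with $\operatorname{ord}y^{e_iR_t}\ge\varepsilon t$ for all $i$ and all $t\geq1$.

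Put $L_i=\log F_i$. Then (9) becomes
$$L(t+1)+L(t-1)-\Gamma L(t)=\psi(t),\qquad \psi_i(t)=\log\Bigl(1+y^{e_iR_t}\exp\bigl(((\Delta-\Gamma)L(t))_i\bigr)\Bigr),$$
and $\psi_i\in\mathcal I_\varepsilon$.

Define integer matrices by $W_{-1}=0$, $W_0=I$ and $W_{j+1}=\Gamma W_j-W_{j-1}$. The series

$$\ell(t)=\sum_{j\ge0}W_j\,\psi(t+1+j)\tag{10}$$

converges. Its entries lie in $\mathcal I_\varepsilon$ and have values in $\mathfrak m$. It satisfies the same inhomogeneous equation as $L$, so $a=L-\ell$ solves (8).

Put $\xi_i(t)=y^{e_iR_t}\exp\bigl(((\Delta-\Gamma)a(t))_i\bigr)$, so $\xi_i\in\mathcal I_\varepsilon$. Both $(\exp a_i)$ and $(\xi_i)$ solve (8) multiplicatively in the group $y^{\mathbb Z^n}(1+\mathfrak m)$. For $\xi$ this uses $\Gamma\Delta=\Delta\Gamma$.

So each of these sequences is a geometric progression on each residue class modulo $H$. Its ratios $\rho_1,\dots,\rho_H$ lie in $\mathcal R$, because a negative exponent in a ratio would eventually give a term outside $\mathcal R$. Hence the sequence is killed by the monic polynomial $\prod_j(S^H-\rho_j)$.

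We now have
$$\psi_i=\log\Bigl(1+\xi_i\exp\bigl(((\Delta-\Gamma)\ell)_i\bigr)\Bigr).$$
Suppose all $\ell_i\in\mathcal E_\kappa$, which is trivially true for $\kappa=0$. By (a)–(c), all $\psi_i\in\mathcal E_{\kappa+\varepsilon}$. The operation (10) commutes with $\mathcal R[S]$ and preserves $\mathcal I_{\kappa+\varepsilon}$, so all $\ell_i\in\mathcal E_{\kappa+\varepsilon}$.

By induction, $\ell_i\in\mathcal E_\kappa$ for every $\kappa$. By (a) and (b), the same holds for $F_i=\exp a_i\cdot\exp\ell_i$. ∎

### 5.3. Exact recurrences

Fix $i$ and put $\mathcal D_q=\det\bigl(F_i(1+j+k)\bigr)_{0\le j,k<q}$. By Lemma 8, this is a polynomial of degree at most $Cq^2$.

Choose $\kappa>2C$. By Lemma 9 there is a monic $P$, say of degree $e$, with $P(S)F_i\in\mathcal I_\kappa$. A unitriangular column operation replaces each column $k\ge e$ by the column with entries $(P(S)F_i)(1+j+k-e)$. These entries have order at least $\kappa(k-e)-O(1)$. Therefore

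$$\operatorname{ord}\mathcal D_q\ge\tfrac12\kappa q^2-O(q)>Cq^2$$

for large $q$. So $\mathcal D_q=0$ for all large $q$.

Kronecker's criterion says that a sequence in a field whose Hankel determinants eventually vanish satisfies a linear recurrence. Equivalently, its infinite Hankel matrix has finite rank. This is a vanishing condition on minors, so for $F_i$ it survives every substitution for $y$.

Let $G_i(t)$ be the Laurent monomials that solve (3) with the $\Delta$-term deleted and the same initial data. For $t\not\equiv\epsilon_i$, put $Q_i(t)=\prod_jG_j(t)^{\Delta_{ij}-\Gamma_{ij}}$. Both $G$ and $Q$ solve (8) multiplicatively. Substitute
$$y_i=Q_i(1)\ \text{ if }\epsilon_i=0,\qquad y_i=Q_i(0)^{-1}\ \text{ if }\epsilon_i=1.$$
Then $y^{e_iR_t}=Q_i(t)$ for $t\not\equiv\epsilon_i$. Comparing (3) with (9) gives $T_i(t)=G_i(t)F_i(t)$ for $t\ge0$ with $t\equiv\epsilon_i$.

The sequence $G_i$ is geometric on residue classes, so it is linearly recurrent. Arithmetic subsequences and products of linearly recurrent sequences are linearly recurrent. So $s\mapsto T_i(2s+\epsilon_i)$, for $s\ge1$, is linearly recurrent over $\mathbb Q(x)$.

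Consider the nonzero ideal of polynomials over $\mathbb Q(x)$ that kill this sequence for all large $s$. Its monic generator has nonzero constant term, by minimality. The field automorphism $\sigma:T_j(t)\mapsto T_j(t+2)$ preserves the ideal, so it fixes the coefficients of that generator. These coefficients are therefore first integrals. Applying powers of $\sigma^{-1}$ extends the recurrence to all $s\in\mathbb Z$. ∎
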